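# Linear stability of inhibitory neural circuits with finite pulse width in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the linear stability of inhibitory networks of leaky integrate-and-fire neurons coupled by pulses of finite width $1/\alpha$. Simulations suggest that fast synapses keep these networks stable at any size, but the available proofs concern $\delta$-pulses. We give two explicit conditions on the pulse, independent of size and connectivity, under which no orbit has a positive Lyapunov exponent. They are met by fast exponential pulses, and by narrow $\alpha$-pulses once an initial segment of area $O(\alpha^{-2})$ is removed. For random networks with fixed in-degree $K\ge3$, we prove that the maximal exponent stays below a negative constant independent of the size. This holds for all orbits satisfying an activity condition, which is automatic at weak coupling. Finally, we show that networks with intact $\alpha$-pulses can have unstable periodic orbits however narrow the pulses are.

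## 1. Introduction

Cortical neurons fire very irregularly *in vivo* [1], and this variability is reproduced by networks in which inhibition compensates the excitatory drive [2]. Irregular firing does not require a positive Lyapunov exponent. Diluted inhibitory networks can be linearly stable and still evolve erratically for times growing exponentially with the number $N$ of neurons [3], a phenomenon known as *Stable Chaos* [4].

For $\delta$-pulses the linear stability is well understood. Jahnke, Memmesheimer and Timme [5] proved that each inhibitory pulse averages the perturbations of the sending and receiving neurons. They deduced exponential stability for strongly connected networks in which every neuron fires at bounded intervals, with a bound on the rate that deteriorates as the network grows. The effect of finite perturbations was analyzed in [6, 7].

For pulses of finite width, the evidence comes from computed Lyapunov exponents, which show a transition to ordinary chaos for slow synapses [5, 8, 9]. Stability at finite width might therefore be a finite size effect. This is what simulations indicate for a related smoothing of the model, where the sharpness of spike initiation needed for stability grows as $\sqrt N$ [10]. Angulo-Garcia and Torcini [11] examined the question for sparse Leaky Integrate-and-Fire (LIF) networks with $\alpha$-pulses. By extrapolating data up to $N=10^4$, they concluded that the maximal Lyapunov exponent $\lambda$ remains negative as $N\to\infty$ if the synapses are fast enough.

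In this paper we treat the problem rigorously, for a family of pulses interpolating between the $\alpha$-function and the exponential. We obtain three results.

1. Under two explicit conditions on the pulse, $\lambda\le0$ for every size, every connectivity and every orbit along which the dynamics can be linearized (Theorem 1).
2. On the random networks of [11], active orbits satisfy $\lambda\le-\lambda_0<0$ with $\lambda_0$ independent of $N$ (Theorem 2). Here $K$ is fixed, the infinite time limit is taken first, and no mean field approximation is made.
3. For intact $\alpha$-pulses, stability of all orbits fails at arbitrarily small width (Theorem 3). For such pulses Theorems 1 and 2 still apply to the orbits that avoid firing in a window of length $O(\alpha^{-2})$ after an input.

Section 2 introduces the model and its linearization. Section 3 presents the theorems, and Sect. 4 discusses their scope. Two technical parts of the proof of Theorem 2 are given in the Appendices.

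## 2. Model and methods

We consider $N$ LIF neurons evolving as
$$\dot v_i=a-v_i-JE_i,\qquad \dot E_i=P_i-\alpha E_i,\qquad \dot P_i=-\alpha P_i, \tag{1}$$
with $a>1$, $J>0$, $\alpha>1$ and initial data $v_i<1$, $E_i,P_i\ge0$. When $v_i$ reaches 1, the neuron fires and is reset to 0. In each of its targets, $E$ then increases by $f\alpha$ and $P$ by $(1-f)\alpha^2$, where $0\le f\le1$. Each spike thus delivers the unit area pulse
$$s(t)=\alpha\,[f+(1-f)\alpha t]\,e^{-\alpha t}. \tag{2}$$
For $f=0$ this is the $\alpha$-function used in [11], and for $f=1$ it is an exponential. For $0<f<1$ it is an $\alpha$-function whose initial segment of duration $f/[(1-f)\alpha]$ has been cut off, shifted to the origin and renormalized.

We call the pre-synaptic neurons of $i$ its *inputs*. In the *random network*, each neuron independently draws $K$ distinct inputs uniformly among the other neurons. For a general network, $K$ denotes the maximal in-degree. The fluctuation driven parameters of [11] are $a=1.3$, $K=20$, $J=0.8/\sqrt{20}$, with a time unit of 20 ms.

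Since the coupling is inhibitory, every inter-spike interval is at least $T_0=\ln[a/(a-1)]$. Integrating (1) gives
$$v_i(t)=a-\sum_{\rm own}e^{-(t-t')}-J\sum_{\rm inputs}h(t-t')+y_i(t),\qquad h(t)=e^{-t}\int_0^te^xs(x)\,dx. \tag{3}$$
The sums run over the earlier spikes of $i$ and of its inputs. The term $y_i$ is the response to the initial state. It is $O(e^{-t})$, as are $\dot y_i$ and its variation $\delta y_i$ under a perturbation of that state.

To describe the post-synaptic potential $h$, put $\kappa(t)=-e^th'(t)$. Then
$$\kappa(0)=-f\alpha,\qquad \kappa'=-e^ts',\qquad \kappa(\infty)=\kappa_\infty:=\int_0^\infty e^xs(x)\,dx .$$
The pulse $s$ is unimodal, so $\kappa$ has a single positive zero $t_p$ and increases afterwards. Thus $h$ rises until the peak time $t_p$ and then decays. Moreover $h(t)\le\kappa_\infty e^{-t}$.

### 2.1 Linear Stability Analysis

An orbit is *regular* if the threshold is always reached with positive velocity and, when $f>0$, no neuron fires simultaneously with one of its inputs. Along such orbits the firing times are differentiable functions of the initial state. We linearize in terms of these times, as done in [12, 13].

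Let $\tau(\sigma)$ be the infinitesimal shift of a spike $\sigma$ emitted by neuron $i$ at time $t$. The *parents* of $\sigma$ are all the earlier spikes $\sigma'$ of $i$ and of its inputs, and $u=t-t'$ denotes their lag. Differentiating the condition $v_i(t)=1$ in (3) gives
$$(D+\dot y_i)\,\tau(\sigma)=\sum_{\sigma'}m(\sigma,\sigma')\,\tau(\sigma')-\delta y_i,\qquad D=\sum_{\sigma'}m(\sigma,\sigma'). \tag{4}$$
Here $m=e^{-u}$ for a spike of $i$, and $m=J\kappa(u)e^{-u}$ for a spike of an input. A coefficient is negative precisely when the neuron fires during the rising phase of an input potential.

As in [11], $\lambda$ is the maximal exponent of the event driven map, in which time translation does not contribute a zero exponent. Let $\boldsymbol\delta(\sigma)$ be the perturbation of $(v,E,P)$ on the Poincaré section at $\sigma$. Then $\lambda$ is the largest value of $\limsup t^{-1}\ln|\boldsymbol\delta(\sigma)|$ over initial perturbations. From (3) and the analogous sums for $E$ and $P$,
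$$|\boldsymbol\delta(\sigma)|\le C\sum_{t'\le t}e^{-(t-t')}\,|\tau(\sigma)-\tau(\sigma')|+Ce^{-t}\,(1+|\tau(\sigma)|), \tag{5}$$
where the sum covers the spikes of the whole network. Therefore $\lambda\le0$ if the shifts are bounded. If they converge to a common value at an exponential rate $\lambda_0<1$, then $\lambda\le-\lambda_0$.

## 3. Results

Our two conditions on the pulse are
$$Jf\alpha>a-1, \tag{C1}$$
$$Jh(t_p)>(a-1)(1-e^{-t_p}). \tag{C2}$$
The first says that the current at the onset of a pulse overcomes the drive at threshold. The second says that the neuron cannot recover before the potential peaks.

Condition (C2) holds for all large $\alpha$, uniformly in $f$. Indeed,
$$e^{-2/\alpha}(1-3e^{-2})\le h(2/\alpha)\le h(t_p)=s(t_p)\le\alpha(1+\alpha t_p)e^{-\alpha t_p},$$
so $h(t_p)$ stays away from zero while $t_p\to0$. Condition (C1) only requires $f$ of order $1/\alpha$. This amounts to cutting from the $\alpha$-function a segment whose duration and area are both $O(\alpha^{-2})$.

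### 3.1 Lyapunov analysis for arbitrary networks

**Lemma 1.** *Assume (C2). There are lags $0\le u_1<t_p<u_0$, depending only on $a,J,\alpha,f$, such that no neuron fires at a lag $u\in(u_1,u_0)$ after a spike of one of its inputs. If (C1) also holds, then $u_1=0$.*

*Proof.* Define
$$F(u)=\int_0^ue^x\,[Js(x)-(a-1)]\,dx=Je^uh(u)-(a-1)(e^u-1).$$
After an input spike at time $t'$ we have $E_i(t'+x)\ge s(x)$. Also $v_i(t')\le1$, and resets only lower $v_i$. Integrating (1) therefore gives
$$e^u\,[v_i(t'+u)-1]\le-F(u),$$
so firing is impossible where $F>0$. Condition (C2) says that $F(t_p)>0$, and we let $(u_1,u_0)$ be the maximal interval around $t_p$ on which $F>0$. Under (C1), the unimodality of $s$ implies that $F$ first increases from $F(0)=0$ and then decreases. Hence $u_1=0$. ∎

We call an orbit *separated* if only finitely many of its spikes follow an input spike by a lag in $(0,u_1]$. Under (C1) all orbits are separated. For intact $\alpha$-pulses, expanding $F$ gives $u_1\simeq2(a-1)/(J\alpha^2)$ at large $\alpha$.

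**Theorem 1.** *If (C1) and (C2) hold, every regular orbit of every network has $\lambda\le0$. If only (C2) holds, the same is true of every regular separated orbit.*

*Proof.* After a finite time, all input parents have lag at least $u_0$, so that $0<\kappa(u_0)\le\kappa(u)\le\kappa_\infty$. Comparing $D$ term by term with the threshold condition in (3), and using the spacing $T_0$ between the spikes of each neuron, we find
$$\frac{\kappa(u_0)}{\kappa_\infty}\,(a-1+y_i)\le D\le\frac{1+KJ\kappa_\infty}{1-e^{-T_0}} .$$
Put $w=m/D$ and $(W\tau)(\sigma)=\sum_{\sigma'}w(\sigma,\sigma')\tau(\sigma')$. For all spikes after some time $t_0$, and all their parents,
$$\sum_{\sigma'}w=1,\qquad w\ge c_1e^{-u},\qquad \sum_{\sigma'}w\,e^{u/2}\le c_2,\qquad u\ge d:=\min(u_0,T_0). \tag{6}$$
The constants $0<c_1\le1\le c_2$ depend only on $a,J,K,\alpha,f$.

Let $M_n$ be the maximum of $|\tau|$ before time $t_0+nd$. For large $n$, Eqs. (4) and (6) give
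$$M_{n+1}\le(1+Ce^{-nd})M_n+Ce^{-nd}.$$
Hence $\tau$ is bounded, and $\lambda\le0$ by (5). ∎

Since $\tau$ is bounded, (4) also yields
$$\tau=W\tau+O(e^{-t}). \tag{7}$$
The averaging mechanism found in [5] for $\delta$-pulses thus survives at finite width.

For exponential pulses the criterion has a closed form. In this case $t_p=\ln\alpha/(\alpha-1)$ and $h(t_p)=e^{-t_p}$, so (C2) becomes
$$\alpha^{1/(\alpha-1)}<1+\frac{J}{a-1}. \tag{8}$$
It implies (C1), because $s$ is decreasing and $F(t_p)>0$. For the parameters of [11] the right-hand side is $1.596\ldots$, while the left-hand side decreases with $\alpha$ and equals $1.587\ldots$ at $\alpha=4$. Hence exponential synapses with decay time up to 5 ms never give $\lambda>0$ in that network, whatever its size.

### 3.2 Thermodynamic limit

Averaging alone does not give a contraction rate independent of $N$. With time-dependent weights, convergence can be exponentially slow in the size [14]. In addition, the weights (6) are correlated with the graph in an unknown way. We therefore prove a bound valid for all weights satisfying (6).

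Let $\zeta=\zeta(K)\in(0,0.1]$ be the constant defined in Appendix I. An orbit is *$L$-active* if, in every sufficiently late window $[t-L,t)$,

- at least two different inputs of each neuron fire, and
- at most $\zeta N$ neurons are silent.

This is weaker than the assumption of [5] that every neuron fires in every window. It allows unbounded inter-spike intervals and permanently silent neurons.

**Theorem 2.** *Fix $K\ge3$, $L>0$ and parameters satisfying (C1) and (C2). There is $\lambda_0>0$, independent of $N$, such that with probability tending to one as $N\to\infty$, every regular $L$-active orbit of the random network has*
$$\lambda\le-\lambda_0 .$$
*If only (C2) holds, the same is true of every regular, separated, $L$-active orbit.*

For the proof, take $N$ large and a graph with the properties (G1)–(G3) of Appendix I. Increase $t_0$ so that the activity condition holds for $t\ge t_0$, and let $t_*\ge t_0$ be arbitrary. The constants in the next two lemmas do not depend on $N$, on the orbit or on $t_*$.

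The first lemma shows that the shifts of most neurons contract in a bounded time.

**Lemma 2.** *For each $\rho>0$ there is an integer $n$ with the following property. Let $T\ge2nL$ and $p=c_1^{n+1}e^{-T-L}$. Suppose a function $\psi$ on the spikes lies in an interval of length $R$ before $t_*$, and satisfies $\psi=W\psi$ from $t_*$ on. Then there is a subinterval of length $(1-p/2)R$ containing the values of $\psi$ in $[t_*+T/2,\,t_*+T)$, except on the spikes of fewer than $\rho N$ neurons.*

*Proof.* By (6), $\psi(\sigma)$ is the expected value of $\psi$ at the end of a random walk that starts at $\sigma$, moves to a parent with probability $w$, and stops at the first spike earlier than $t_*$.

At least $0.9N$ neurons fire in $[t_*-L,t_*)$. Choose one spike in this window for each of them. By symmetry, we may assume that for at least $0.45N$ of these spikes $\psi$ lies in the lower half of the interval. Call these spikes *low*. Call a spike in $[t_*+T/2,t_*+T)$ *bad* if $\psi$ is less than $pR/2$ below the upper endpoint.

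Let $S_0$ be the set of neurons with a bad spike, and suppose that $|S_0|\ge\rho N$. Form $S_{k+1}$ by adding to $S_k$ those of its inputs that fire in
$$[\,t_*+T/2-(k+1)L,\ \ t_*+T/2-kL\,).$$
Each neuron of $S_k$ has a spike no earlier than $t_*+T/2-kL$ that can be reached from a bad spike in at most $k$ steps.

By activity, $S_{k+1}$ spans at least $2|S_k|$ links. With $x_0$ as in Appendix I, property (G1) gives $|S_{k+1}|\ge\frac32|S_k|$ while $|S_k|\le x_0N$. Property (G3) gives $|S_{k+1}|\ge|S_k|+\zeta N$ while $x_0N\le|S_k|\le0.6N$. Thus $|S_n|>0.6N$ for some $n=n(\rho,K)$, and $S_n$ contains a neuron with a low spike.

That spike is reached from a bad spike in at most $n+1$ steps, with total lag at most $T+L$. By (6) this path has probability at least $p$. The value at the bad spike is then at least $pR/2$ below the upper endpoint, a contradiction. ∎

The second lemma shows that a perturbation cannot survive on the few remaining neurons. It is proved in Appendix II.

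**Lemma 3.** *There is $\beta\in(0,1/2]$ such that for each $\varepsilon\in(0,1)$ there is $\rho>0$ with the following property. Let $z$ be given on the spikes before $t_*$, with $|z|\le1$, and let it vanish outside a set of at most $\rho N$ neurons. Then $z$ can be extended to $t\ge t_*$ so that*
$$|z|\le16N\,e^{-\beta(t-t_*)},\qquad |z-Wz|\le\varepsilon\,e^{-\beta(t-t_*)} .$$

*Proof of Theorem 2.* Let $\Theta=1/(1-e^{-\beta d})$ and $\varepsilon=1/(32\Theta)$. Take $\rho$ from Lemma 3 and then $n$ from Lemma 2. Choose $T\ge2nL$ so large that
$$e^{-\beta T}+8\Theta c_2e^{-T/4}\le\tfrac14 .$$
With $p$ as in Lemma 2, set
$$\theta=1-\tfrac38p\ge\tfrac58,\qquad t_k=t_0+kT,\qquad R_k=R_0\theta^k,\qquad B_k=\frac{pR_k}{16\Theta}.$$
We construct functions $\psi_k$ and intervals $I_k$ of length $R_k$ such that

- (i) $\psi_k\in I_k$ on all spikes before $t_k$;
- (ii) $|\psi_k-W\psi_k|\le B_ke^{-\beta(t-t_k)}$ for $t\ge t_k$;
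- (iii) $|\tau-\psi_k|\le16N\sum_{l=1}^kR_{l-1}e^{-\beta(t-t_l)}$ for $t\ge t_k$.

By (7), we can start with $\psi_0=\tau$ and a sufficiently large $R_0$.

Given $\psi_k$, compare it with the solution of $\psi=W\psi$ having the same values before $t_k$. Each step of the backward walk lasts at least $d$. Summing (ii) along the walk shows that the two functions differ by at most $\Theta B_k=pR_k/16$. Apply Lemma 2 to $\psi$, and let $I_{k+1}$ be the resulting subinterval enlarged by $pR_k/16$ on each side. Its length is $\theta R_k$.

On the spikes before $t_{k+1}$, consider the difference between $\psi_k$ and the nearest point of $I_{k+1}$. Its modulus is at most $pR_k/2=8\Theta B_k$. Split it as $\chi+z$, where $\chi$ is supported before $t_k+T/2$ and $z$ in $[t_k+T/2,t_{k+1})$. By Lemma 2, $z$ involves fewer than $\rho N$ neurons. Extend $\chi$ by zero, extend $z$ by applying Lemma 3 to $z/(8\Theta B_k)$, and define
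$$\psi_{k+1}=\psi_k-z-\chi .$$

Properties (i) and (iii) follow directly. For $t\ge t_{k+1}$,
$$\psi_{k+1}-W\psi_{k+1}=(\psi_k-W\psi_k)-(z-Wz)+W\chi .$$
By (6), the parents in the support of $\chi$ have total weight at most $c_2e^{-T/4}e^{-(t-t_{k+1})/2}$. The right-hand side is therefore bounded by
$$B_k\left(e^{-\beta T}+8\Theta\varepsilon+8\Theta c_2e^{-T/4}\right)e^{-\beta(t-t_{k+1})}\le\tfrac12B_k\,e^{-\beta(t-t_{k+1})}.$$
This proves (ii), since $\theta\ge\frac12$.

The endpoints of $I_k$ move by at most $R_k$ at each step, so they converge to a point $\tau_\infty$ at distance $O(R_k)$. In $[t_k,t_{k+1})$ the function $\psi_k$ is within $R_k$ of $I_k$. The bound in (iii) is $O(NR_k)$, because $e^{-\beta T}\le\frac14<\theta$. Hence
$$|\tau(\sigma)-\tau_\infty|\le CNR_0\,e^{-\lambda_0(t-t_0)},\qquad \lambda_0=-\frac{\ln\theta}{T}<\beta .$$
The size affects only the prefactor, and (5) gives $\lambda\le-\lambda_0$. ∎

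At weak coupling the activity hypothesis can be removed.

**Corollary.** *Let $K\ge3$ and $KJ<(a-1)T_0$, and assume (C1) and (C2). With probability tending to one, every regular orbit of the random network has $\lambda\le-\lambda_0<0$, with $\lambda_0$ independent of $N$.*

*Proof.* At late times, (3) gives $v_i\ge-C$, and the integral of $E_i$ over a window of length $L$ is at most $KL/T_0+C$. Here $C$ depends only on the parameters. If $i$ is silent in the window, integrating (1) gives
$$1+C\ge\left(a-1-KJ/T_0\right)L-JC .$$
This is false for large $L$. So every neuron fires in every late window of a fixed length, and Theorem 2 applies. ∎

### 3.3 Unstable orbits for intact $\alpha$-pulses

We now show that (C1) cannot be dropped from Theorem 1 or from the Corollary. We use a phase-locked orbit, constructed in the standard way [12, 15].

**Theorem 3.** *Let $f=0$, and let every neuron have $K$ inputs. Suppose the neurons split into two nonempty groups $\mathcal A$ and $\mathcal B$, where $\mathcal B$ has no inputs from $\mathcal A$ and each neuron of $\mathcal A$ has exactly $k\ge1$ inputs in $\mathcal B$. If $2kJ<1+KJ$, then for all large $\alpha$ there is a regular periodic orbit with $\lambda\ge\lambda_1>0$, where $\lambda_1$ is independent of $\alpha$ and $N$.*

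*Proof.* Let $\mathcal B$ fire at the times $nT$ and $\mathcal A$ at the times $nT+u$. Put $H(t)=\sum_{nT<t}h(t-nT)$. By (3), the two threshold conditions are
$$a-1=\frac1{e^T-1}+KJH(0),\qquad H(u)=H(0). \tag{9}$$
As $\alpha\to\infty$, both $e^th(t)$ and $\kappa(t)$ tend to 1, uniformly for $t$ bounded away from zero. By the intermediate value theorem, the first equation has a solution $T\to T_\infty>T_0$, where
$$H_0:=\frac1{e^{T_\infty}-1}=\frac{a-1}{1+KJ}.$$
For $0\le t=O(\alpha^{-2})$ we have $H'(t)=\alpha^2t-H_0+o(1)$. The second equation therefore has a solution $u=(2H_0+o(1))/\alpha^2$.

We check that the threshold is not reached earlier than prescribed. No neuron reaches it within a time $T_0$ of its reset. On $[T_0/2,T]$ all lags exceed $t_p$, so the potentials of both groups increase. For $0\le t\le u$,
$$\dot v_{\mathcal A}=H_0(1+KJ)-kJ\alpha^2t+o(1)\ \ge\ H_0(1+KJ-2kJ)+o(1)>0 .$$
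The orbit thus exists and is regular. The group $\mathcal A$ reaches the threshold with velocity $V=H_0(1+KJ-2kJ)+o(1)$.

Consider the Floquet mode with $\tau=0$ on $\mathcal B$ and $\tau=\omega^n$ on the $n$-th spike of $\mathcal A$. Simultaneous spikes do not contribute, since $h'(0)=0$. Equation (4) becomes
$$\sum_{m\ge1}\left[1+(K-k)J\kappa(mT)\right]e^{-mT}\omega^{-m}=V .$$
The left-hand side is decreasing in $\omega\ge1$ and converges uniformly to
$$\frac{1+(K-k)J}{\omega e^{T_\infty}-1}.$$
At $\omega=1$ this limit equals $H_0(1+KJ-kJ)$, which exceeds the limit of $V$. As $\omega\to\infty$ it tends to zero. Hence there is a root $\omega$ converging to some $\omega_\infty>1$, and $\lambda\ge T^{-1}\ln\omega$. ∎

For $k=1$ and $K\ge2$ the condition holds at any coupling, so there are such networks with the parameters of [11].

The theorem also applies to the random network. The expected number of neurons without targets is asymptotic to $Ne^{-K}$, and these events are negatively correlated for distinct neurons. By Chebyshev's inequality, such a neuron exists with probability tending to one. Taking it as $\mathcal A$ gives $k=K$, and the condition becomes $KJ<1$.

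Since $(a-1)T_0<1$, this covers the whole range of the Corollary. On the same graph, narrow intact $\alpha$-pulses give an unstable orbit, while removing a fraction $O(\alpha^{-2})$ of their area makes every regular orbit exponentially stable.

## 4. Discussion

We have proved that the linear stability of inhibitory LIF networks with finite pulse width is not a finite size effect. Conditions (C1) and (C2) involve a single synapse, and they exclude positive Lyapunov exponents on every graph. On sparse random networks, the exponent of active orbits is moreover bounded away from zero as $N\to\infty$. For these pulses and orbits, the negative asymptotic exponent inferred by extrapolation in [11] is thus a theorem. The proof also applies to $\delta$-pulses, with $h=e^{-t}$ and $u_0=\ln[1+J/(a-1)]$. In that case it gives a size-independent rate, which the argument of [5] does not provide.

The width of the pulse is not the only relevant parameter. Once (C2) holds, a positive exponent requires infinitely many spikes emitted just after an input, before the inhibition has built up. A sufficiently large onset step forbids these spikes, and Theorem 3 shows that without a step they can sustain an instability.

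Several questions remain open. The orbits of Theorem 3 are not attracting, so they do not contradict the simulations of [11]. We have not proved that *typical* orbits are stable for intact $\alpha$-pulses. At the fluctuation driven coupling of [11], the bound $\lambda\le0$ under (C1) and (C2) needs no activity assumption, but the uniform negative bound assumes $L$-activity with $L$ independent of $N$. Our $\lambda_0$ is very small and says nothing about the $N^{-1/4}$ corrections reported in [11]. Finally, we have treated only the linear stability of Stable Chaos, and not the duration of its erratic transients.

## Appendix I. Properties of the random network

Let $\varphi(r)=r\ln(eN/r)$, with $\varphi(0)=0$. This function increases on $[0,N]$. The following lemma uses standard first moment estimates.

**Lemma 4.** *For $K\ge3$ there are positive constants $A_1,A_2,x_0$ and $\zeta\le0.1$, depending only on $K$, such that the following hold with probability tending to one.*

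- *(G1) Every nonempty set $S$ with $|S|\le N/e$ spans at most $|S|+A_1|S|/\sqrt{\ln(N/|S|)}$ links. If $|S|\le2x_0N$, it spans at most $\frac43|S|$ links.*
- *(G2) If $M\subset S$ and all but $r\ge1$ neurons of $S$ have an input in $M$, then $|S|\le A_2|M|+2\varphi(r)$.*
- *(G3) Every set $S$ with $x_0N\le|S|\le0.6N$ has at least $2\zeta N$ distinct inputs outside $S$.*

*Proof.* Let $\emptyset\ne M\subset S$ have sizes $m$ and $s$, and let $k$ be the number of links from $M$ to $S$. Put $A=1+(2K+2)\ln2$. We claim that, with probability at least $1-e^{-\sqrt{\ln N}}$, all such pairs satisfy
$$k\ln(N/m)\le s\ln(N/s)+As+\sqrt{\ln N}. \tag{10}$$
Order the inputs of each neuron at random. The probability that $k$ specified input slots of $S$ all fall in $M$ is at most $[m/(N-1)]^k\le2^{Ks}(m/N)^k$. There are at most $(eN/s)^s\,2^s\,2^{Ks}$ choices of $S$, $M$ and the slots. Summing over the choices that violate (10) gives at most
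$$e^{-\sqrt{\ln N}}\sum_{s\ge1}\left(2e\,4^Ke^{-A}\right)^s=e^{-\sqrt{\ln N}},$$
which proves the claim.

Taking $M=S$ in (10) and using $\sqrt{\ln N}\le\sqrt{\ln(N/s)}+s$ gives (G1), with $A_1=A+2$ and $x_0$ small.

For (G2), the case $s<2r$ is immediate. Otherwise $M$ is nonempty and $k\ge s-r\ge s/2$, so (10) gives
$$\tfrac12\,s\ln(s/m)\le2r\ln(N/s)+(A+2)s .$$
Hence either $s\le e^{2A+6}m$, or $s\le2r\ln(N/s)\le2\varphi(r)$.

For (G3), let $\mathcal H$ be the binary entropy. The probability that some set of size $xN$ violates the property is at most
$$\exp\left\{N\left[\mathcal H(x)+\mathcal H(2\zeta)+Kx\ln(x+2\zeta)+o(1)\right]\right\}.$$
At $\zeta=0$ and $x_0\le x\le0.6$, we have $\mathcal H(x)+Kx\ln x\le x(1+2\ln0.6)<0$. By continuity the exponent remains uniformly negative for small $\zeta$. Summing over the at most $N$ sizes proves (G3). ∎

## Appendix II. Decay of localized perturbations

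We first prove a statement about time-independent functions on the graph. Given $U\ge0$ on the neurons, let $j(i)$ and $j'(i)$ be two distinct inputs of $i$ carrying the largest and second largest values of $U$.

**Lemma 5.** *For $0<\eta\le\frac12$ there are $\mu,\delta>0$ and $q\ge1$, depending only on $\eta$ and $K$, with the following property. Let $U$ be supported on at most $\delta N$ neurons. Suppose that $U\le1$ on a set $S$ of sources, and that every other neuron of the support satisfies*
$$e^{-\mu}U_i\le(1-\eta)\,U_{j(i)}+\eta\,U_{j'(i)}. \tag{11}$$
*Then $\max U\le16N$. Moreover, $|\{U\ge\varepsilon\}|\le8\varphi(r)$ whenever $r=4(4/\varepsilon)^q|S|\le N$.*

*Proof.* Assume $U\not\equiv0$, and call $\ln U_i$ the *level* of $i$. Put $\nu=\ln(1+\eta/4)$ and choose $q\ge1$ with $e^{q\nu/2}\ge2A_2$. Then choose $\mu$ so small that
$$e^{-\mu}\ge1-\eta/4,\qquad \lfloor(\ln2)/\mu\rfloor\ge4^{q+1}.$$

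A non-source neuron of the support is *branching* if $U_{j'(i)}\ge U_i/2$, and *ascending* otherwise. By (11), the level of $j(i)$ is at most $\mu$ below that of $i$. If $i$ is ascending, it is at least $\nu$ above, because
$$U_{j(i)}\ge\frac{1-3\eta/4}{1-\eta}\,U_i\ge e^{\nu}U_i .$$
Call the branching neurons and the sources in the support *nodes*. Let $n(x)$ count all neurons of level at least $x$, and let $b(x)$ count the nodes among them. A neuron of maximal level is necessarily a node.

*Step 1: bounding $n$ in terms of $b$.* Applying (G2) to the sets of levels at least $x$ and at least $x+\nu$ gives
$$n(x)\le A_2\,n(x+\nu)+2\varphi(b(x)).$$
We iterate this inequality and use $\varphi(re^{-y})\le2\varphi(r)e^{-y/2}$, valid for $r\le N$ and $y\ge0$. By the choice of $q$,
$$b(x+y)\le re^{-qy}\ \text{ for all }y\ge0\quad\Longrightarrow\quad n(x+y)\le8\varphi(r)\,e^{-qy/2}\ \text{ for all }y\ge0. \tag{12}$$

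*Step 2: a subgraph with many links.* Let $x_*$ maximize $e^{qx}b(x)$, and put $b_*=b(x_*)\ge1$. Then $b(x_*-\ln4)\le4^qb_*$. By the choice of $\mu$, some interval $[x-\mu,x)$ inside $[x_*-\ln4,\,x_*-\ln2]$ contains the levels of at most $b_*/4$ nodes.

The *chain* from a neuron follows the map $j(\cdot)$ through ascending neurons and stops at the first node. Its level rises by at least $\nu$ at each step. Let $X$ consist of

- all nodes of level at least $x-\mu$;
- the chain from $j(i)$, for each branching $i$ of level at least $x$;
- the chain from $j'(i)$, for each branching $i$ of level at least $x_*$.

All these chains start at level at least $x-\mu$. Every $i\in X$ has $j(i)\in X$, except possibly the sources and the nodes with level in $[x-\mu,x)$. Each branching neuron of level at least $x_*$ has a second input in $X$. If $s_0$ is the number of sources of level at least $x_*-\ln4$, it follows that
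$$\#\{\text{links spanned by }X\}\ge|X|+\tfrac34b_*-2s_0. \tag{13}$$

*Step 3: the size of $X$.* Put $\Lambda=\ln(eN/b_*)\ge\ln(e/\delta)$ and $y=(2/q)\ln(8\Lambda)$. By (12) at $x_*$, at most $b_*$ neurons have level $x_*+y$ or more. There are at most $2\cdot4^qb_*$ chains, and each has at most $1+(y+\ln4)/\nu$ neurons below that level. Hence $|X|\le Cb_*\ln(8\Lambda)$, with $C=C(\eta,K)$.

For small $\delta$, property (G1) then shows that the number of links spanned by $X$ exceeds $|X|$ by at most
$$C'b_*\,\frac{\ln(8\Lambda)}{\sqrt\Lambda}\le\frac{b_*}4 .$$
Comparing with (13) gives $b_*\le4s_0$. In particular $s_0\ge1$. Since sources have level at most 0, this forces $x_*\le\ln4$. By the definition of $x_*$,
$$b(x')\le4|S|\,(4e^{-x'})^q\qquad\text{for all }x' .$$
At the maximal level $b\ge1$, so $\max U\le4(4N)^{1/q}\le16N$. The second assertion follows from (12) at the level $\ln\varepsilon$. ∎

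*Proof of Lemma 3.* Let $S_0$ be the given set of at most $\rho N$ neurons. Put $2\eta=c_1e^{-L}$ and take $\mu,\delta,q$ from Lemma 5. Choose $\beta\in(0,\frac12]$ so small that $\xi=c_2^{2\beta}-1$ satisfies
$$\xi\le1,\qquad 1-\frac{\xi}{4\eta}\ge e^{-\mu}.$$

Extend $z$ one spike at a time, in chronological order, by
$$z(\sigma)=\begin{cases}(Wz)(\sigma)&\text{if }|(Wz)(\sigma)|>\varepsilon e^{-\beta(t-t_*)},\\ 0&\text{otherwise.}\end{cases}$$
The required bound on $z-Wz$ holds by construction. At any stage, let $U_i$ be the maximum of $e^{\beta(t-t_*)}|z|$ over the spikes of $i$ on which $z$ is already defined, with $U_i=0$ if there are none. Take as sources the neurons of $S_0$ with $U_i\le1$.

We verify (11). If $i$ is not a source and $U_i>0$, the maximum is attained at a spike $\sigma$ with $t\ge t_*$ and $z=Wz$. Let $\pi_j$ be the sum of $we^{\beta u}$ over the parents of $\sigma$ emitted by neuron $j$. Then $U_i\le\sum_j\pi_jU_j$, and Jensen's inequality with (6) gives $\sum_j\pi_j\le1+\xi$.

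By activity and (6), two inputs have $\pi_j\ge2\eta$, and at least one of them differs from $j(i)$. Writing $\Pi=\sum_{j\ne i}\pi_j\in[4\eta,2]$, we obtain
$$(\Pi-\xi)\,U_i\le(\Pi-2\eta)\,U_{j(i)}+2\eta\,U_{j'(i)} .$$
Dividing by $\Pi$ gives (11).

It remains to control the support of $U$. Choose $\rho$ so small that $r=4(4/\varepsilon)^q\rho N$ satisfies
$$r\le N,\qquad \rho N+8\varphi(r)\le\delta N/2 .$$
This choice does not depend on $N$. Initially the support has at most $\delta N/2$ neurons. If this holds at one stage, then after the next spike it has at most $\delta N/2+1\le\delta N$ neurons, so Lemma 5 applies. By construction the support lies in $S_0\cup\{U\ge\varepsilon\}$, and Lemma 5 shows that it again has at most $\delta N/2$ neurons.

By induction, Lemma 5 applies at every stage. Hence $U\le16N$ throughout, which is the required bound on $z$. ∎
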